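\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Nota}{Notations}
\newtheorem*{Ineq}{The FKG and BK inequalities}
\newtheorem*{Sums}{Three elementary sums}
\newtheorem*{Org}{Organisation of the paper}

\newcommand{\connect}{\xleftrightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{A short proof of the uniform boundedness of $\varphi_{p_c}(S)$\\ in high-dimensional percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
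We consider critical Bernoulli percolation on $\Z^d$, $d>6$, under the usual hypothesis on the two-point function. Panis and Schapira recently showed that the quantity $\varphi_{p_c}(S)$ of Duminil-Copin and Tassion is bounded by a constant independent of the set $S$. We give a short proof of their theorem, whose only other percolation inputs are the FKG and BK inequalities. The regularity theory of clusters, on which the original argument rests, is replaced by one moment estimate for the number of visits of a single open path to a box.
\end{abstract}

\section{Introduction}

Many arguments in high-dimensional percolation follow the cluster of the origin up to the boundary of a set, and then try to continue it. The BK inequality bounds the probability of success from above. Lower bounds are harder, because what has already been revealed is an obstacle for what comes next. Since the work of Kozma and Nachmias \cite{KN}, the standard remedy has been to show that the cluster is \emph{regular}, that is, not too dense, around most of the boundary points it reaches.

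This note shows that one recent achievement of that method, the main theorem of Panis and Schapira \cite{PS}, can be obtained without it. We first describe the setting.

\vspace{5pt}

Fix an integer $L\geq 1$, and join $x,y\in\Z^d$ by an edge, written $x\sim y$, when $0<\Vert x-y\Vert_1\leq L$. This covers both the \emph{nearest-neighbour} model ($L=1$) and the \emph{spread-out} models. Under $\PP$, edges are open independently with the critical probability $p_c\in(0,1)$. For $S\subset\Z^d$, let $\{x\connect{S}y\}$ be the event that $x$ and $y$ are joined by an open path, possibly of length zero, all of whose vertices lie in $S$. Set
\[
\tau_S(x,y):=\PP[x\connect{S}y],
\]
so that $\tau_S(x,y)=0$ unless $x,y\in S$. The set $S$ is omitted when it equals $\Z^d$. With $|\cdot|$ the $\ell^\infty$ norm, our standing hypothesis is that of \cite{PS}: $d>6$ and
\begin{equation}\tag{$*$}\label{eq:star}
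\tau(x,y)\asymp (1\vee|x-y|)^{2-d}\qquad\text{for all }x,y\in\Z^d.
\end{equation}
This is known for $L=1$ and $d\geq 11$ \cite{Hara,FH}, and for $d>6$ and $L$ large \cite{HHS,DCP}.

\begin{Nota}
We write $f\lesssim g$ if $f\leq Cg$ for a constant $C$ depending only on $d$ and $L$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Boxes $\Lambda_r(u):=\{y\in\Z^d:|y-u|\leq r\}$ always have integer radius, and $\Lambda_r:=\Lambda_r(0)$. The set of vertices of $S$ with a neighbour outside $S$ is $\partial S$. The vertex set of the open cluster of $x$ is $\mathcal C(x)$.
\end{Nota}

\begin{Ineq}
For increasing events $E$ and $F$, let $E\circ F$ be the event that they are witnessed by disjoint finite sets of open edges. Then (see \cite[Chapter~2]{Grimmett})
\[
\PP[E\circ F]\ \overset{\textup{(BK)}}{\leq}\ \PP[E]\,\PP[F]\ \overset{\textup{(FKG)}}{\leq}\ \PP[E\cap F].
\]
\end{Ineq}

\begin{Sums}
By \eqref{eq:star}, for all $u,y\in\Z^d$, writing $m:=1\vee|y-u|$,
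\begin{align}
\sum_{z\in\Lambda_r(u)}\tau(y,z)&\lesssim r^2 &&\text{for } r\geq 1,\label{eq:box}\\
\sum_{z\notin\Lambda_R(u)}\tau(y,z)\tau(z,u)&\lesssim R^{4-d} &&\text{for } R\geq 2m,\label{eq:tail}\\
\sum_{z\in\Z^d}\tau(y,z)\tau(z,u)&\lesssim m^{4-d}.\label{eq:bubble}
\end{align}
For \eqref{eq:box}, treat $|z-y|\leq r$ and $|z-y|>r$ separately. In \eqref{eq:tail}, each term is $\lesssim|z-u|^{4-2d}$. For \eqref{eq:bubble}, use \eqref{eq:tail} outside $\Lambda_{2m}(u)$; inside, one of the two factors is $\lesssim m^{2-d}$ and the other is summed by \eqref{eq:box}.
\end{Sums}

\subsection{The expected number of pioneers}

For $S\subset\Z^d$ containing $0$, Duminil-Copin and Tassion \cite{DCT} defined
\[
\varphi_{p_c}(S):=p_c\sum_{\substack{u\in S,\ v\notin S\\ u\sim v}}\tau_S(0,u),
\]
and showed that $\varphi_{p_c}(S)\geq1$ when $S$ is finite. A vertex $u\in\partial S$ with $0\connect{S}u$ is called a \emph{pioneer}. Since degrees are bounded, $\varphi_{p_c}(S)\asymp\Phi(S)$, where
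\[
\Phi(S):=\sum_{u\in\partial S}\tau_S(0,u)
\]
is the expected number of pioneers. We give a new proof of the following result.

\begin{Thm}[{Panis--Schapira \cite[Theorem~1.4]{PS}}]\label{thm:main}
Suppose that $d>6$ and that \eqref{eq:star} holds. There is a constant $C=C(d,L)$ such that $\varphi_{p_c}(S)\leq C$ for all sets $S\subset\Z^d$, finite or infinite, with $0\in S$.
\end{Thm}

The case of half-spaces was treated earlier in \cite{HMS,DCP}. In \cite{PS}, Theorem~\ref{thm:main} leads to a reversed Simon--Lieb inequality, to near-critical estimates, and to a new derivation of the one-arm exponent of \cite{KN}. Asselah and Schapira \cite{AS} have since refined it: $\Phi(S)$ is comparable to the probability that a simple random walk from $0$ ever leaves $S$. We neither use nor reprove this refinement. We have not had access to its proof, and the comparison below is with \cite{PS}.

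\subsection{Strategy of proof}

Let $S$ be finite and let $x$ be far away. As in \cite{PS}, the plan is to build connections from $0$ to $x$ out of pioneers, with total probability of order $\Phi(S)\tau(0,x)$. This forces $\Phi(S)\lesssim1$. The difficulty is to have a connection from $0$ to $u\in\partial S$ in $S$, and a connection from a point near $u$ to $x$, in \emph{distinct} clusters. One reveals one of the two clusters and asks the other connection to avoid it.

Panis and Schapira reveal the cluster of $u$. They must then control a whole cluster seen from a typical pioneer, whose law depends on $S$. Building on \cite{KN,ASS,PShalf}, they do so with regular points, a local version of regularity, a box-by-box exploration of $\partial S$, and escapable points \cite[Section~3]{PS}. This calls on Aizenman's estimates for the volume of a cluster in a box \cite{Aiz}, the cluster size tail of Barsky and Aizenman \cite{BA}, and the connection bound \cite[Lemma~1.1]{KN}.

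We reveal the cluster of $x$ instead, and none of these tools is then needed. The law of $\mathcal C(x)$ does not involve $S$, and on the side of the origin only \emph{one open path} $\gamma_u$ from $0$ to $u$ has to avoid it. Unlike a cluster, a path is ordered, so the BK inequality separates its arrival in a box from its later visits. The proof has three steps.
\begin{enumerate}
\item[$(a)$] If $u$ is a pioneer and a distinct cluster $\mathcal C(x)$ comes within distance $K$ of $u$, the two can be glued at bounded cost and with bounded overcounting.
\item[$(b)$] On average over pioneers, $\gamma_u$ has $\lesssim r^{5/2}$ vertices in $\Lambda_r(u)$.
\item[$(c)$] If $\mathcal C(x)$ contains a given point, it contains another given point at distance $r$ with probability $\lesssim r^{4-d}$. Since $5/2+4-d<0$, it usually misses $\gamma_u$ when $K$ is large.
\end{enumerate}

Several ingredients are borrowed. The disjoint events $G_e$ used in $(a)$ are those of \cite[Section~2]{PS}. Conditioning on a cluster, bounding the error by a tree graph, and making it small at the price of a local modification is the scheme of Aizenman and Newman \cite{AN}. In $(b)$, the idea of weighing atypical behaviour against the cost of creating a pioneer nearby comes from \cite{KN} and is also used in \cite{PS}. BK bounds on the length of open paths are standard, see e.g.\ \cite[Section~6]{CHS}. Step $(c)$ reflects the classical picture of a two-dimensional backbone missing a four-dimensional cluster when $d>6$ \cite[Section~4]{HS}. What we add is the exchange of the roles of the two clusters, and the estimate $(b)$ which makes it work for every $S$.

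\begin{Org}
Sections~\ref{sec:glue}, \ref{sec:thin} and \ref{sec:end} carry out steps $(a)$, $(b)$ and $(c)$ respectively. Unless stated otherwise, $S$ is a finite set containing $0$. No constant depends on $S$.
\end{Org}

\section{A gluing inequality}\label{sec:glue}

For an integer $K\geq L$, $u\in\partial S$ and $x\in\Z^d$, define
\[
A_K(u,x):=\{0\connect{S}u\}\cap\{\mathcal C(x)\cap\Lambda_K(u)\neq\emptyset\}\cap\{0\notin\mathcal C(x)\}.
\]

\begin{Prop}\label{prop:glue}
For every $K\geq L$ there is $C_K$, depending only on $K$, $d$ and $L$, such that for all $x\in\Z^d$,
\[
\sum_{u\in\partial S}\PP[A_K(u,x)]\leq C_K\,\tau(0,x).
\]
\end{Prop}

\begin{proof}
Let $\mathcal C_S:=\{y:0\connect{S}y\}$. An \emph{exit edge} is an edge with one endpoint in $\mathcal C_S$ and the other outside $S$. Let $G_e$ be the event that $0\connect{}x$, that $e$ is an exit edge, and that every open path from $0$ to $x$ uses $e$. When $0\connect{}x$, we can follow an open path from $x$ until it first meets $\mathcal C_S$, and then go to $0$ by an open path in $S$. The resulting path contains at most one exit edge. The events $G_e$ are therefore disjoint, and
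\begin{equation}\label{eq:disjoint}
\sum_e\PP[G_e]\leq\tau(0,x).
\end{equation}

Fix $u\in\partial S$ and set $B:=\Lambda_K(u)$. As $K\geq L$, there is a vertex $v\in B\setminus S$. Let $\omega\in A_K(u,x)$. Choose an open path $\alpha$ in $S$ from $0$ to $B$ and an open path $\beta$ from $x$ to $B$, each stopped at its first vertex in $B$. Call these vertices $a$ and $b$. They are distinct because $0\notin\mathcal C(x)$. The box $B$ stays connected when any one vertex is removed, so it contains a self-avoiding path $\pi$ from $a$ to $b$ that visits $v$. (If $v\notin\{a,b\}$, Menger's theorem gives paths from $v$ to $a$ and to $b$ that share only $v$.)

Let $F$ be the set of edges with at least one endpoint in $B$. Define $\omega'$ by opening the edges of $F$ that belong to $\alpha$, $\pi$ or $\beta$, closing the rest of $F$, and keeping $\omega$ outside $F$. Then $0\connect{}x$ in $\omega'$. Any self-avoiding $\omega'$-open path from $0$ to $x$ uses an edge of $\pi$, since otherwise it would be open in $\omega$. It then uses all of $\pi$: an interior vertex of $\pi$ lies on neither $\alpha$ nor $\beta$, so it differs from $0$ and $x$, and its only open edges are its two edges in $\pi$. Since $a\in S$ and $v\notin S$, the path $\pi$ has a first edge $e$ leaving $S$. This is an exit edge in $\omega'$, so $\omega'\in G_e$.

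Thus, whenever a configuration outside $F$ can be completed into an element of $A_K(u,x)$, it can also be completed into an element of $\bigcup_{e\subset B}G_e$. Conditioning on the edges outside $F$ gives
\[
\big(p_c\wedge(1-p_c)\big)^{|F|}\;\PP[A_K(u,x)]\leq\sum_{e\subset\Lambda_K(u)}\PP[G_e].
\]
An edge lies in at most $|\Lambda_K|$ of the boxes $\Lambda_K(u)$. Summing over $u$ and using \eqref{eq:disjoint} proves the proposition.
\end{proof}

\section{On average, paths to pioneers are thin}\label{sec:thin}

Let $u\in\partial S$. If $u$ is a pioneer, let $\gamma_u$ be the first open self-avoiding path from $0$ to $u$ in $S$, for some fixed ordering of paths. Otherwise set $\gamma_u:=\emptyset$. Let $N_r(u)$ be the number of vertices of $\gamma_u$ in $\Lambda_r(u)$.

\begin{Prop}\label{prop:thin}
For every $r\geq1$,
\[
\sum_{u\in\partial S}\EE[N_r(u)]\lesssim r^{5/2}\,\Phi(S).
\]
\end{Prop}

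We deduce this from a much cruder bound, in which any fixed power of $r$ would do.

\begin{Lem}\label{lem:crude}
For every $r\geq1$,
\[
\sum_{u\in\partial S}\ \sum_{y\in\Lambda_r(u)}\tau_S(0,y)\lesssim r^{4d}\,\Phi(S).
\]
\end{Lem}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:thin}}]
Set $k:=8d$. Any $k$ vertices of $\gamma_u$, with repetitions allowed, can be listed as $y_1,\dots,y_k$ in the order in which $\gamma_u$ visits them. The event $\{0\connect{S}y_1\}\circ\{y_1\connect{}y_2\}\circ\dots\circ\{y_{k-1}\connect{}y_k\}$ then occurs. By the BK inequality and \eqref{eq:box},
\[
\EE[N_r(u)^k]\leq k!\sum_{y_1,\dots,y_k\in\Lambda_r(u)}\tau_S(0,y_1)\prod_{i=2}^k\tau(y_{i-1},y_i)\lesssim r^{2k}\sum_{y\in\Lambda_r(u)}\tau_S(0,y).
\]
Lemma~\ref{lem:crude} now gives $\sum_{u\in\partial S}\EE[N_r(u)^k]\lesssim r^{2k+4d}\,\Phi(S)$. Since $N_r(u)=0$ unless $u$ is a pioneer, H\"older's inequality for the measure $\sum_{u\in\partial S}\PP$ yields
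\[
\sum_{u\in\partial S}\EE[N_r(u)]\leq\Big(\sum_{u\in\partial S}\tau_S(0,u)\Big)^{1-1/k}\Big(\sum_{u\in\partial S}\EE[N_r(u)^k]\Big)^{1/k}\lesssim r^{2+4d/k}\,\Phi(S),
\]
and $4d/k=1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\textup{\ref{lem:crude}}]
Let $u\in\partial S$ and $y\in S\cap\Lambda_r(u)$. A self-avoiding path from $y$ to $u$ stays in $S$ up to its first visit to $\partial S$. By \eqref{eq:star} and the BK inequality,
\[
r^{2-d}\lesssim\tau(y,u)\leq\sum_{z\in\partial S}\tau_S(y,z)\,\tau(z,u).
\]
Let $R:=Mr^2$, where $M\geq2$ is an integer. By \eqref{eq:tail}, the terms with $z\notin\Lambda_R(u)$ contribute $\lesssim M^{4-d}r^{8-2d}\leq M^{4-d}r^{2-d}$. Fixing $M=M(d,L)$ large enough, and using $\tau(z,u)\leq1$ in the other terms, we get
\[
r^{2-d}\lesssim\sum_{z\in\partial S\cap\Lambda_R(u)}\tau_S(y,z).
\]
Multiply by $\tau_S(0,y)$. The FKG inequality gives $\tau_S(0,y)\tau_S(y,z)\leq\tau_S(0,z)$, so
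\[
\tau_S(0,y)\lesssim r^{d-2}\sum_{z\in\partial S\cap\Lambda_R(u)}\tau_S(0,z).
\]
It remains to sum over $u$ and $y$. Each $z\in\partial S$ appears for at most $|\Lambda_R|\,|\Lambda_r|\lesssim r^{3d}$ pairs $(u,y)$, and the lemma follows.
\end{proof}

\section{Uniform boundedness of \texorpdfstring{$\varphi_{p_c}(S)$}{phi(S)}}\label{sec:end}

The last ingredient is a lower bound on the probabilities that appear in Proposition~\ref{prop:glue}.

\begin{Lem}\label{lem:avoid}
There are $c_1,C_1>0$, depending only on $d$ and $L$, such that for all $K\geq L$, $u\in\partial S$ and $n$ with $\Lambda_K(u)\subset\Lambda_n$,
\[
\frac1{n^2}\sum_{x\in\Lambda_n}\PP[A_K(u,x)]\geq c_1\,\tau_S(0,u)-C_1\sum_{r\geq K}r^{3-d}\,\EE[N_r(u)].
\]
\end{Lem}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
It suffices to bound $\Phi(S)$. First let $S$ be finite, so that $\Phi(S)<\infty$. Given $K\geq L$, take $n$ such that $\Lambda_K(u)\subset\Lambda_n$ for all $u\in S$, and sum Lemma~\ref{lem:avoid} over $u\in\partial S$. Applying Proposition~\ref{prop:glue} on the left and Proposition~\ref{prop:thin} on the right, we find $C_2=C_2(d,L)$ such that
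\[
\frac{C_K}{n^2}\sum_{x\in\Lambda_n}\tau(0,x)\geq\Big(c_1-C_2\sum_{r\geq K}r^{11/2-d}\Big)\Phi(S).
\]
The series converges because $d\geq7$, so we can fix $K=K(d,L)$ for which the bracket is at least $c_1/2$. By \eqref{eq:box}, the left-hand side is then $\lesssim1$. Hence $\Phi(S)\lesssim1$.

If $S$ is infinite, set $S_j:=S\cap\Lambda_j$. Since $\partial S\cap\Lambda_j\subset\partial S_j$, we have $\sum_{u\in\partial S}\tau_{S_j}(0,u)\leq\Phi(S_j)\lesssim1$. As $j\to\infty$, this sum increases to $\Phi(S)$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\textup{\ref{lem:avoid}}]
Fix $w\in\Lambda_K(u)$ and $x\in\Lambda_n$. For $D\subset S$, let $H_D:=\{w\in\mathcal C(x),\ \mathcal C(x)\cap S=D\}$. On $H_D$, edges with both endpoints in $S\setminus D$ do not touch $\mathcal C(x)$, and changing their states leaves $\mathcal C(x)$ unchanged. So $H_D$ is independent of $\{0\connect{S\setminus D}u\}$. Together, these two events imply $A_K(u,x)$, since the second forces $0\notin D$. Moreover, $0\connect{S\setminus D}u$ whenever $u$ is a pioneer and $\gamma_u$ avoids $D$. Therefore
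\begin{align}
\PP[A_K(u,x)]&\geq\sum_{D\subset S}\PP[H_D]\,\tau_{S\setminus D}(0,u)
\geq\sum_{D\subset S}\PP[H_D]\Big(\tau_S(0,u)-\sum_{y\in D}\PP[y\in\gamma_u]\Big)\notag\\
&=\tau_S(0,u)\,\tau(w,x)-\sum_{y\in S}\PP[y\in\gamma_u]\;\PP[w,y\in\mathcal C(x)].\label{eq:avoid}
\end{align}

We sum this over $x\in\Lambda_n$. As $w\in\Lambda_n$, \eqref{eq:star} gives $\sum_{x\in\Lambda_n}\tau(w,x)\gtrsim n^2$. If $w,y\in\mathcal C(x)$, some vertex $z$ is joined to $w$, $y$ and $x$ by three edge-disjoint open paths. By the BK inequality, \eqref{eq:box} and \eqref{eq:bubble},
\[
\sum_{x\in\Lambda_n}\PP[w,y\in\mathcal C(x)]\leq\sum_{z\in\Z^d}\tau(w,z)\tau(z,y)\sum_{x\in\Lambda_n}\tau(z,x)\lesssim n^2\,(1\vee|w-y|)^{4-d}.
\]
Thus \eqref{eq:avoid} gives $c_1,C_3>0$, depending only on $d$ and $L$, such that
\begin{equation}\label{eq:summed}
\frac1{n^2}\sum_{x\in\Lambda_n}\PP[A_K(u,x)]\geq c_1\,\tau_S(0,u)-C_3\sum_{y\in S}\PP[y\in\gamma_u]\,(1\vee|w-y|)^{4-d}.
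\end{equation}

Finally, we average \eqref{eq:summed} over $w\in\Lambda_K(u)$. For every $y$,
\[
\frac1{|\Lambda_K|}\sum_{w\in\Lambda_K(u)}(1\vee|w-y|)^{4-d}\lesssim(K\vee|y-u|)^{4-d}\lesssim\sum_{r\geq K}r^{3-d}\,\mathbf 1\{y\in\Lambda_r(u)\}.
\]
For the first inequality, note that the sum over $w$ is $\lesssim K^4$ if $|y-u|\leq2K$, and that $|w-y|\geq|y-u|/2$ otherwise. Since $\sum_{y\in\Lambda_r(u)}\PP[y\in\gamma_u]=\EE[N_r(u)]$, the lemma follows.
\end{proof}

\end{document}
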